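\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\large\bf Sharp $W$-entropy formulas for the Witten Laplacian on super Ricci flows from one-dimensional model flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{minipage}{120mm}
{\bf Abstract}. S. Li and X.-D. Li proved that the $W$-entropy for the time dependent Witten Laplacian decreases on compact $(0,m)$-super Ricci flows with fixed weighted measure. We show that their formula is the flat Gaussian member of an infinite dimensional family. Every one-dimensional $(0,m)$-Ricci flow, together with a monotone solution of its heat equation, determines a $W$-entropy formula whose dissipation vanishes on that model. The entropy decreases if the model is log-concave, and we prove this for all times for the heat kernel and the caps of the shrinking sphere. The resulting entropies are rigid on round spheres, whereas the classical one has no equality case on compact manifolds. As an application, we obtain a sharp monotonicity theorem for the isoperimetric profile along the flow. We also prove that no entropy quadratic in the gradient is sharp for the hyperbolic heat kernel at large times.
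\end{minipage}

\section{Introduction}

Consider a closed connected $n$-manifold $M$ with smooth families of metrics $g(t)$ and potentials $\phi(t)$. We write $d\mu=e^{-\phi}dv$ for the weighted measure and $L=\Delta-\nabla\phi\cdot\nabla$ for the Witten Laplacian, and we study the heat equation
\begin{equation}\label{heat}
\partial_tu=Lu.
\end{equation}
Fix a real number $m\geq n$ with $m>1$. The Bakry-Emery Ricci curvatures are
$$
Ric(L)=Ric+\nabla^2\phi,\qquad Ric_{m,n}(L)=Ric(L)-\frac{\nabla\phi\otimes\nabla\phi}{m-n}.
$$
If $m=n$, then $\phi$ is required to be constant in space and all terms with denominator $m-n$ are dropped. The conjugate equation
\begin{equation}\label{conj}
\partial_t\phi=\frac12{\rm Tr}(\partial_tg)
\end{equation}
says that $\mu$ does not depend on $t$. One calls $(g,\phi)$ a $(0,m)$-super Ricci flow if
\begin{equation}\label{super}
\cR:=\frac12\partial_tg+Ric_{m,n}(L)\geq0,
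\end{equation}
and a $(0,m)$-Ricci flow if $\cR=0$.

Perelman's $W$-entropy formula \cite{P} was carried over to the heat equation of a fixed metric by Ni \cite{Ni}, and to the Witten Laplacian by X.-D. Li \cite{Li12}. Its time dependent form is due to S. Li and X.-D. Li.

\begin{theorem}\label{ThLL} (\cite{LL}) Assume $(\ref{conj})$. Let $u=(4\pi t)^{-m/2}e^{-f}$ solve $(\ref{heat})$ with $\int_Mu\,d\mu=1$. Put $H_m=-\int_Mu\log u\,d\mu-\frac m2(1+\log 4\pi t)$ and $W_m=\frac d{dt}(tH_m)$. Then
$$
\frac{dW_m}{dt}=-2t\int_M\Big[\Big|\nabla^2f-\frac g{2t}\Big|^2+\frac{\big(\nabla\phi\cdot\nabla f+\frac{m-n}{2t}\big)^2}{m-n}+\cR(\nabla f,\nabla f)\Big]u\,d\mu .
$$
In particular, $W_m$ decreases under $(\ref{super})$.
\end{theorem}

This theorem has been extended to nonzero curvature bounds \cite{LL,LL2}, building on J. Li and Xu \cite{LX}. There are also versions for $m=\infty$ \cite{LL3}, for the entropy power \cite{LL4}, and for metric measure spaces \cite{KL,LZ,Li25}. For finite $m$, these results compare the flow with Euclidean space, and their dissipation contains a term $|\nabla^2f-c(t)g|^2$. No nonconstant $f$ on a closed manifold makes this term vanish. In particular, $W_m$ is strictly decreasing even on the shrinking round sphere.

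Our aim is to replace Euclidean space by an arbitrary one-dimensional $(0,m)$-Ricci flow, without adding any hypothesis on $(M,g,\phi)$. Primes denote derivatives in a real variable $z$.

\begin{definition}\label{model} {\rm Let $\Omega$ be a connected open set of points $(z,t)$ whose time slices $\Omega_t$ are intervals. A {\it model} is a pair of smooth functions $(P,U)$ on $\Omega$ such that
\begin{equation}\label{PU}
P_t+PP''+\frac{m-2}2P'^2=0,\qquad U_t=(PU')',\qquad \eta:=-U'>0.
\end{equation}
We put $k=\eta'/\eta$. The model is {\it log-concave} if $k'\leq0$, and {\it strictly log-concave} if $k'<0$.}
\end{definition}

No sign is imposed on $P$. Where $P>0$, the first equation says that
\begin{equation}\label{bar}
\bar g=\frac{dz^2}P,\qquad d\bar\mu=P^{\frac{m-2}2}dz
\end{equation}
is, in a moving frame, a $(0,m)$-Ricci flow with fixed measure. The second equation is its heat equation. All one-dimensional flows of this kind arise in this way (Remark \ref{geom}).

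By $(\ref{PU})$, the form $z\,dU+P\eta\,dt$ is closed. Let $V$ be a primitive. If $u(\cdot,t)$ takes its values in $U(\Omega_t,t)$, we define a smooth function $z$ on $M$ by
$$
u=U(z,t),
$$
and we evaluate $P,\eta,k,V$ and their derivatives at $(z,t)$. Our main result is the following.

\begin{theorem}\label{Main} Assume $(\ref{conj})$. Let $(P,U)$ be a model, and let $u$ be a solution of $(\ref{heat})$ with values in its range. Define
$$
\cH(u,t)=\frac12\int_MV\,d\mu,\qquad \cW(u,t)=\frac d{dt}\cH(u,t).
$$
Then
\begin{equation}\label{W}
\cW(u,t)=\frac12\int_M\big(|\nabla z|^2+P\big)\eta\,d\mu,
\end{equation}
and
\begin{equation}\label{dW}
\frac d{dt}\cW(u,t)=-\int_M\Big[Q-\frac{k'}2\big(|\nabla z|^2-P\big)^2\Big]\eta\,d\mu,
\end{equation}
where
$$
Q=\Big|\nabla^2z-\frac{P'}2g\Big|^2+\frac1{m-n}\Big(\nabla\phi\cdot\nabla z+\frac{m-n}2P'\Big)^2+\cR(\nabla z,\nabla z).
$$
The integrand in $(\ref{dW})$ vanishes identically on the model $(\ref{bar})$.

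In particular, if the model is log-concave, then $\cW$ is non-increasing on every $(0,m)$-super Ricci flow. Suppose moreover that the model is strictly log-concave, and that $d\cW/dt=0$ at a time at which $u$ is not constant. Then $m=n$, and at that time $M$ is a sphere with the rotationally symmetric metric $dz^2/P+cPg_{S^{n-1}}$ for some $c>0$.
\end{theorem}

Theorem \ref{ThLL} is the case $P=2z-2(m-2)t$, $U=(4\pi t)^{-m/2}e^{-P/4t}$. Indeed, then $z=2tf+(m-2)t$, $\eta=u/2t$, $k'=0$ and $V=(2f+m)tu$, so that $\cH=tH_m+mt$ and $\cW=W_m+m$.

For short times there are log-concave models with an arbitrary curvature function (Proposition \ref{exist}). For the shrinking sphere we prove log-concavity at all times. For $d>1$ let
$$
J_d=(1-x^2)\partial_x^2-d\,x\,\partial_x,\qquad d\sigma_d=c_d(1-x^2)^{\frac d2-1}dx,\qquad \sigma_d([-1,1])=1.
$$
These are the radial Laplacian and the volume of $S^d$ in the variable $x=\cos r$. Let $p^d_\tau(x,a)$ be the kernel of $e^{\tau J_d}$ with respect to $\sigma_d$; it is an entire function of $x$. Set
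$$
\Phi_1(x,\tau)=p^m_\tau(x,1),\qquad \Phi_a(x,\tau)=\int_a^1p^m_\tau(x,b)\,d\sigma_m(b)\quad(-1<a<1).
$$
Thus $\Phi_1$ is the heat kernel of the sphere, and $\Phi_a$ is the heat flow of a cap. Given $T\in\R$, let $\varrho=2(m-1)(T-t)$, let $\tau(t)$ be any primitive of $1/\varrho$, and let $\gamma=e^{-(m-2)\tau}$. For $t<T$ with $\tau(t)>0$, put
\begin{equation}\label{sph}
P=\frac{\gamma^2-z^2}{\varrho},\qquad U=\Phi_a(x,\tau),\qquad x=-\frac z\gamma .
\end{equation}

\begin{theorem}\label{Sphere} On a suitable domain, $(\ref{sph})$ is a strictly log-concave model. Its range contains $(0,\infty)$ if $a=1$, and $(0,1)$ if $a<1$. Hence, under $(\ref{conj})$ and $(\ref{super})$, $\cW$ is non-increasing along every solution of $(\ref{heat})$ with values in that interval.

Moreover, $d\cW/dt=0$ at time $t$ if and only if, at that time, $m=n$, $(M,g)$ is the round sphere of radius $\sqrt\varrho$, $\partial_tg=-2Ric$, and $u=\Phi_a(\cos({\rm dist}(o,\cdot)/\sqrt\varrho),\tau)$ for some $o\in M$.
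\end{theorem}

In \cite{LL}, Theorem \ref{ThLL} is used to prove the monotonicity of the optimal logarithmic Sobolev constant. The new entropies give a sharp statement for the optimal isoperimetric constant. Normalize $\mu(M)=1$, and let $\mu_t^+(D)$ be the weighted perimeter of a smooth domain $D$ at time $t$. Let $\cI_m$ be the profile of the unit $m$-sphere, that is, $\cI_m(v)=c_m(1-a^2)^{(m-1)/2}$ for $v=\sigma_m([a,1])$. Define
$$
R(t)=\inf\big\{R>0:\ R\,\mu^+_t(D)\geq\cI_m(\mu(D))\ \hbox{for all smooth domains }D\big\}.
$$

\begin{theorem}\label{Iso} Assume $(\ref{conj})$ and $(\ref{super})$.

(i) The function $R(t)^2+2(m-1)t$ is non-decreasing.

(ii) Suppose that the flow is defined on $[0,T)$, $T<\infty$, and that the spectral gap of $L$ satisfies $\limsup_{t\to T}\lambda_1(t)=\infty$. Then $R(t)^2\leq2(m-1)(T-t)$ for all $t$.

Both statements are sharp, with equality on the shrinking round sphere.
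\end{theorem}

For the flow $g(t)=(1-2(m-1)t)g_0$ with $Ric_{m,n}(L)\geq(m-1)g_0$, part (ii) is the classical L\'evy-Gromov inequality \cite{Gr,Bay}. The heat flow approach to its Gaussian form is due to Bakry and Ledoux \cite{BL}, and Koirala \cite{Ko} and X.-D. Li \cite{Li26} have recently proved Gaussian isoperimetric inequalities along Ricci and super Ricci flows. Theorem \ref{Iso} is a finite dimensional counterpart of these results. For a variational comparison of profiles under the Ricci flow on $S^2$, see \cite{AB}.

It remains to ask whether negative curvature can also be treated at all times, perhaps with a different functional. Consider any integrand
\begin{equation}\label{quad}
w=A(u,t)|\nabla u|^2+B(u,t),\qquad A,B\ \hbox{smooth},\quad A>0.
\end{equation}
This class contains the integrands of $(\ref{W})$, of $W_m$, and of the entropy $W_{m,K}$ of \cite{LX,LL}. At a fixed time, keep $u=U$ and change $(\bar g,\bar\mu)$ to $(g,\mu)$ on a compact interval. Compute $\partial_tw$ from $(\ref{heat})$ and $\partial_tg=-2Ric_{m,1}(L)$, and let $\partial_t\bar w$ be its value for the unchanged model. We call $w$ {\it sharp} for the model at that time if
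$$
\int\big(\partial_tw\,d\mu-\partial_t\bar w\,d\bar\mu\big)\leq0
$$
for every such change. This is the local form of being monotone on all flows and constant on the model. By Proposition \ref{point} below, every log-concave model has a sharp integrand.

\begin{theorem}\label{Hyp} Let $m\geq2$ be an integer. There is $\tau_*=\tau_*(m)$ such that, for $\tau\geq\tau_*$, no integrand $(\ref{quad})$ is sharp for the radial part of $\mathbb{H}^m$ with its heat kernel at time $\tau$.
\end{theorem}

\begin{remark}{\rm If $\cR\geq Kg$, then $e^{-2Kt}g$ is a $(0,m)$-super Ricci flow in the time $\int e^{-2Kt}dt$, with the same measure and the same heat flow (cf. \cite[Theorem 1.11]{KS}). So Theorems \ref{Main}, \ref{Sphere} and \ref{Iso} have versions for every $K\in\R$. As in Theorem \ref{ThLL}, we assume compactness and $(\ref{conj})$. Theorem \ref{Hyp} does not address functionals outside the class $(\ref{quad})$, or functionals that are monotone only for fixed metrics.}
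\end{remark}

Section 2 contains the proof of Theorem \ref{Main}. In Section 3 we locate the zeros of the Jacobi heat kernel and deduce Theorem \ref{Sphere}. Sections 4 and 5 prove Theorems \ref{Iso} and \ref{Hyp}.

\section{The $W$-entropy formula attached to a model}

Composing a solution with the inverse of a model profile is a familiar device for gradient estimates \cite{Kr,BQ,Bam}. Here the coordinate $z$ on the model is chosen so that its Hessian on the warped product $dz^2/P+Pg_N$ is a multiple of the metric. Put
$$
\square=\partial_t-L,\qquad y=|\nabla z|^2-P,\qquad e=Lz-\frac m2P',
$$
and let $\Xi(z,t)$ satisfy $\Xi'=P\eta'$. A subscript $t$ denotes differentiation at fixed $z$.

\begin{proposition}\label{point} For a solution of $(\ref{heat})$, the following identities hold pointwise:
\begin{align}
\square(\eta y)&=\eta\big(k'y^2+2Pk'y-2P'e-2Q\big),\label{id1}\\
\partial_t(P\eta)&=L\Xi+\eta\big(P'e-Pk'y\big).\label{id2}
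\end{align}
Consequently
\begin{equation}\label{id3}
\partial_t\Big[\frac\eta2\big(|\nabla z|^2+P\big)\Big]=L\Big(\frac{\eta y}2+\Xi\Big)-\eta\Big(Q-\frac{k'}2y^2\Big).
\end{equation}
\end{proposition}
{\it Proof}. We have $0=\square u=U_t+U'\square z-U''|\nabla z|^2$. By $(\ref{PU})$, this gives
\begin{equation}\label{z}
\square z=ky-P',\qquad\hbox{that is,}\qquad\partial_tz=e+ky+\frac{m-2}2P'.
\end{equation}
Hence, for any function $F(z,t)$,
\begin{equation}\label{chain}
\square F=F_t+F'(ky-P')-F''(y+P).
\end{equation}
Expanding the squares in $Q$ yields
$$
Q=|\nabla^2z|^2+\Big(\frac12\partial_tg+Ric(L)\Big)(\nabla z,\nabla z)-P'e-\frac m4P'^2.
$$
The Bochner formula, $\partial_tg^{ij}=-g^{ik}g^{jl}\partial_tg_{kl}$ and $(\ref{z})$ now give
$$
\square|\nabla z|^2=2\nabla z\cdot\nabla(ky)-2P''(y+P)-2Q-2P'e-\frac m2P'^2.
$$
Subtract $\square P$, computed from $(\ref{chain})$. The terms free of $y$, $e$ and $Q$ add up to $-(P_t+PP''+\frac{m-2}2P'^2)=0$, so
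$$
\square y=2\nabla z\cdot\nabla(ky)-(P''+P'k)y-2P'e-2Q.
$$
Since $\eta_t=(P\eta)''$ and $\eta''-k\eta'=\eta k'$, formula $(\ref{chain})$ also gives
$$
\square\eta=\eta(P''+P'k-k'y).
$$
Substituting both into $\square(\eta y)=\eta\square y+y\square\eta-2\eta k\nabla z\cdot\nabla y$, we obtain $(\ref{id1})$.

Next, by $(\ref{z})$,
\begin{align*}
\partial_t(P\eta)&=(P\eta)_t+(P\eta)'\Big(e+ky+\frac{m-2}2P'\Big),\\
L\Xi&=P\eta'\Big(e+\frac m2P'\Big)+(P\eta')'(y+P).
\end{align*}
In the difference, the coefficient of $e$ is $P'\eta$, and that of $y$ is $k(P\eta)'-(P\eta')'=-P\eta k'$. What remains is
$$
(P\eta)_t+\frac{m-2}2P'(P\eta)'-\frac m2PP'\eta'-P(P\eta')'=\eta\Big(P_t+PP''+\frac{m-2}2P'^2\Big)=0.
$$
This proves $(\ref{id2})$. Adding one half of $(\ref{id1})$ gives $(\ref{id3})$. \hfill$\square$

\begin{remark}\label{geom}{\rm Let $P>0$, and let the points of the interval move with velocity $\dot z=\frac{m-2}2P'$. The first equation in $(\ref{PU})$ is then the continuity equation for $\bar\mu$, and in this frame
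$$
\frac12\partial_t\bar g=\frac{m-1}2P''\bar g=-Ric_{m,1}(\bar L),\qquad \partial_tU=PU''+\frac m2P'U'=\bar LU.
$$
Also $|\nabla z|^2=P$, $\Delta z=P'/2$ and $\bar Lz=mP'/2$. Hence $y=e=Q=0$ on the model.

Conversely, take a one-dimensional $(0,m)$-Ricci flow with fixed measure $s^{m-1}dr$, where $r$ is arclength. Then $\partial_ts=-s_{rr}$ and $\partial_t(s\,dr)=(m-2)\,d(s_r)$. So there is a function $z$ with $dz=s\,dr$ and $\partial_tz=(m-2)s_r$, and $P=s^2$ solves the first equation in $(\ref{PU})$.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{Main}}. As a function of $(u,t)$, $V$ satisfies $\partial_uV=z$ and $\partial_tV=P\eta$. Since $\mu$ is fixed and $\nabla u=-\eta\nabla z$,
$$
2\frac{d\cH}{dt}=\int_M(zLu+P\eta)\,d\mu=\int_M\big(|\nabla z|^2+P\big)\eta\,d\mu.
$$
This is $(\ref{W})$. Integrating $(\ref{id3})$ gives $(\ref{dW})$, and monotonicity follows. The assertion about the model is in Remark \ref{geom}.

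In the equality case we have $Q=0$ and $y=0$. Thus $\nabla^2z=\frac12P'g$ and $|\nabla z|^2=P$. Along unit speed geodesics, $\ddot z=\frac12P'(z)$. If $P'$ vanished at a maximum point of $z$, uniqueness for this ODE would make $z$ constant. So $P'\neq0$ at that point, and if $m>n$ the second term of $Q$ is positive there. Therefore $m=n\geq2$. By Tashiro's theorem \cite{Ta}, a closed connected manifold carrying a nonconstant function $z$ whose Hessian is a multiple of $g$ at each point is a sphere with metric $dr^2+c\,z_r^2g_{S^{n-1}}$. Since $z_r^2=P$, the proof is complete. \hfill$\square$

\medskip

The radial curvature $-P''/2$ of a log-concave model need not be constant, nor have a sign.

\begin{proposition}\label{exist} Let $P_*>0$ and $U_*$ be smooth on a compact interval $I$, with $U_*'<0$ and $(\log|U_*'|)''<0$. For all small $T>0$ there is a strictly log-concave model on the interior of $I\times[0,T]$, smooth up to the boundary, with $P(\cdot,T)=P_*$ and $U(\cdot,0)=U_*$.
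\end{proposition}
{\it Proof}. Extend $P_*$ and $U_*$ to smooth periodic functions, keeping $P_*>0$. In reversed time, the equation for $P$ is quasilinear and uniformly parabolic. Solve it from $P_*$ for a short time, and then solve the linear equation for $U$ forward from $U_*$. All derivatives are bounded independently of small $T$, so $U(\cdot,t)$ stays $C^3$-close to $U_*$. \hfill$\square$

\section{Log-concavity of the spherical models}

Let $G_j$ be the orthonormal polynomials of $\sigma_d$, with positive leading coefficients. Then
\begin{equation}\label{series}
p^d_\tau(x,a)=\sum_{j\geq0}e^{-j(j+d-1)\tau}G_j(x)G_j(a),\qquad |G_j(x)|\leq C^j(1+|x|)^j\quad(x\in\mathbb{C}).
\end{equation}
The bound comes from the three-term recurrence, whose coefficients are bounded above and away from zero. It has two consequences for $\tau>0$. First, $p^d_\tau(\cdot,a)$ is entire of order zero for $a\in[-1,1]$. Second, if measures $\nu_i$ on $[-1,1]$ converge weakly, then the functions $\int p^d_\tau(\cdot,b)\,d\nu_i(b)$ converge locally uniformly on $\mathbb{C}$. We also use the strict positivity of $p_\tau^d$ on $[-1,1]^2$, see \cite{NS}.

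The next lemma follows the motion of zeros, as is done for the backward heat equation in \cite{CSV}. The point is that $J_d$ is a backward diffusion outside $[-1,1]$.

\begin{lemma}\label{zeros} Let $q$ be a polynomial which is positive on $[-1,1]$ and has only real simple zeros. Then the same holds for $e^{\tau J_d}q$, for every $\tau>0$.
\end{lemma}
{\it Proof}. The degree and the positivity on $[-1,1]$ are preserved. As long as the zeros $x_1<\dots<x_N$ are real and simple, they satisfy
$$
\dot x_i=(x_i^2-1)\sum_{l\neq i}\frac2{x_i-x_l}+d\,x_i.
$$
If the conclusion fails, there is a first time at which a multiple real zero $x_*$ appears, and $|x_*|>1$. Let $x_i<\dots<x_l$ be all the zeros that tend to $x_*$. Then $\dot x_l\to+\infty$ and $\dot x_i\to-\infty$. So $x_l-x_i$ is positive and eventually increasing, and it cannot tend to zero. \hfill$\square$

\begin{lemma}\label{prod} For $a\in[-1,1]$ and $\tau>0$,
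$$
p^d_\tau(x,a)=p^d_\tau(0,a)\prod_l\Big(1-\frac x{x_l}\Big),
$$
where the product is nonempty and the $x_l$ are real, with $|x_l|>1$.
\end{lemma}
{\it Proof}. The Dirac mass $\delta_a$ is a weak limit of normalized measures $(1+x)^i(1-x)^{i'}d\sigma_d$ with $i,i'\geq1$. Perturb the zeros of these polynomials so that they are simple and lie outside $[-1,1]$. By Lemma \ref{zeros} and Hurwitz's theorem, $p^d_\tau(\cdot,a)$ has only real zeros. It is not constant, because $G_1$ and $G_2$ have no common zero. Since it has order zero, Hadamard's factorization gives the result. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{Sphere}}. From $\dot\varrho=-2(m-1)$ and $\dot\gamma=-(m-2)\gamma/\varrho$ we get
$$
P_t=\frac{2\gamma^2-2(m-1)z^2}{\varrho^2}=-PP''-\frac{m-2}2P'^2,
$$
$$
U_t=\frac1\varrho\big(J_m+(m-2)x\partial_x\big)\Phi_a=(PU')'.
$$
Put $h=\partial_x\Phi_a$, so that $\eta=h/\gamma$.

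Let $a<1$. As in Lemma \ref{prod}, choose polynomials $q_i$ as in Lemma \ref{zeros}, with zeros on both sides of $[-1,1]$, such that $q_i\,dx$ are probability measures on $[-1,1]$ tending to $\delta_a$. Let $F_i=e^{\tau J_m}\int_{-1}^xq_i$. Then $F_i\to\Phi_a$ locally uniformly. The relation $\partial_xJ_m=(J_{m+2}-m)\partial_x$ gives $\partial_xF_i=e^{-m\tau}e^{\tau J_{m+2}}q_i$, and in the limit
\begin{equation}\label{h}
h=\ell_a\,e^{-m\tau}p^{m+2}_\tau(x,a),\qquad \ell_a=c_{m+2}(1-a^2)^{m/2}.
\end{equation}
Dividing by $\sigma_m([a,1])$ and letting $a\to1$, we obtain the same formula for $a=1$, with $\ell_1=m+1$.

Let $I_\tau\supset[-1,1]$ be the component of $\{x\in\R:h>0\}$ containing $0$, and take $\Omega_t=-\gamma I_\tau$. By Lemma \ref{prod}, $\partial_x^2\log h=-\sum_l(x-x_l)^{-2}<0$ on $I_\tau$. So the model is strictly log-concave.

We now determine the range. Let $a=1$. Since $G_j>0$ on $[1,\infty)$, all zeros of $\Phi_1$ lie to the left of $-1$. By Lemma \ref{prod}, to the right of its largest zero $\Phi_1$ increases from $0$ to $\infty$ with positive derivative.

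Let $a<1$, and let $x_+$ be the right endpoint of $I_\tau$. If $x_+=\infty$, then all zeros of $h$ are negative, $h$ increases on $[0,\infty)$, and $\Phi_a\to\infty$. Otherwise, by Hurwitz's theorem, $x_+$ is the limit of the smallest zero $\xi_i(\tau)>1$ of $\partial_xF_i$. By Lemma \ref{zeros} this zero is simple at all times, and
$$
\frac d{d\tau}F_i(\xi_i(\tau),\tau)=(1-\xi_i^2)\,\partial_x^2F_i\geq0.
$$
Since $F_i(\xi_i(0),0)\geq F_i(1,0)=1$, we get $\Phi_a(x_+,\tau)\geq1$. The left endpoint is treated in the same way. Hence $\Phi_a(I_\tau,\tau)\supset(0,1)$.

Finally, suppose that $d\cW/dt=0$. Then $u$ is not constant, because $P$ and $P'$ have no common zero. By Theorem \ref{Main}, $m=n$, and we have $\nabla^2x=-xg/\varrho$ and $\varrho|\nabla x|^2=1-x^2$. So $M$ is the round sphere of radius $\sqrt\varrho$ and $x=\cos({\rm dist}(o,\cdot)/\sqrt\varrho)$. Also $\cR\geq0$ and $\cR(\nabla x,\nabla x)=0$, so $\cR=0$ at $o$ by continuity. By $(\ref{conj})$, ${\rm Tr}\,\cR$ is the sum of $\partial_t\phi$ and the scalar curvature, and hence is constant in space. Thus $\cR\equiv0$. The converse is immediate from $(\ref{dW})$. \hfill$\square$

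\section{Isoperimetric inequalities along super Ricci flows}

Fix $v\in(0,1)$, and let $a=\cos r_0$ satisfy $\sigma_m([a,1])=v$. We use the model $(\ref{sph})$ and functions $u$ with values in $(0,1)$ and mean $v$. Formula $(\ref{W})$ becomes
\begin{equation}\label{Wx}
\cW(u,t)=\frac\gamma{2\varrho}\int_M\big(\varrho|\nabla x|^2+1-x^2\big)h\,d\mu,\qquad u=\Phi_a(x,\tau).
\end{equation}
Let $\bar M=[-1,1]$, with measure $\sigma_m$ and operator $J_m/\varrho$. Theorem \ref{Main} applies to solutions which are smooth on $\bar M$. Indeed, $(\ref{id3})$ holds in the interior, and $\int J_mF\,d\sigma_m=0$ for smooth $F$. Write $\bar\cH$ and $\bar\cW$ for the entropies of the solution $\Phi_a$ on $\bar M$, so that $\bar\cW$ is constant. Define
$$
\cD(u,t)=\cH(u,t)-\bar\cH(t)+(T-t)\big(\cW(u,t)-\bar\cW\big).
$$
Along a solution of $(\ref{heat})$, we have $d\cD/dt=(T-t)\,d\cW/dt\leq0$.

\begin{lemma}\label{late} Suppose that the flow exists on $[t_0,T)$ and that $\lambda_1\geq m/\varrho$ there. Then $\cD(u,t_0)\geq0$ for every smooth $u$ as above. The same holds on $\bar M$ for polynomials $u$.
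\end{lemma}
{\it Proof}. Solve $(\ref{heat})$ starting from $u$. The solution keeps its mean and stays in $(0,1)$. As $t\to T$ we have $\tau\to\infty$, and its variance is $O(e^{-2m\tau})$. The same is true for $\Phi_a$, since the spectral gap of $J_m$ is $m$.

By $(\ref{series})$, there is $\delta>0$ such that $p_\tau^{m+2}(x,a)\geq\frac12$ for large $\tau$ and real $|x|\leq\delta e^{(m+2)\tau}$. By $(\ref{h})$, $\Phi_a$ takes every value in $[0,1]$ on this segment once $\tau$ is large. So $|\partial_u^2V|=\gamma/h\leq Ce^{2\tau}$ for $u\in[0,1]$. Expanding $V$ about $u=v$ in both $\cH$ and $\bar\cH$, we find
$$
\cH-\bar\cH=O(e^{-2(m-1)\tau})\to0.
$$
The function $\cH-\bar\cH$ is concave in $t$, so it lies below its tangent line at $t_0$. The value of this line at $T$ is $\cD(u,t_0)$. \hfill$\square$

\medskip

The following construction adapts the usual approximation of perimeter by phase transition energies \cite{Mo}.

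\begin{lemma}\label{early} Let $D$ be a smooth domain with $\mu(D)=v$, and let $t_0<T$. Choose the primitive $\tau$ so that $\tau(t_0)=\varepsilon$. There are smooth functions $u_\varepsilon$, with values in $(0,1)$ and mean $v$, such that
$$
\limsup_{\varepsilon\to0}\cD(u_\varepsilon,t_0)\leq\frac{\sin r_0}{2(m-1)}\Big(\sqrt{\varrho(t_0)}\,\mu_{t_0}^+(D)-\cI_m(v)\Big).
$$
\end{lemma}
{\it Proof}. The increasing functions $\Phi_a(\cdot,\varepsilon):[-1,1]\to(0,1)$ tend to $1_{[a,1]}$ in $L^2(\sigma_m)$. Hence $h\,dx\to\delta_a$ on $[-1,1]$. Being log-concave, $h$ is unimodal, so it tends to $0$ locally uniformly on $[-1,1]\setminus\{a\}$.

Let ${\sf d}$ be the signed distance to $\partial D$ in the metric $g(t_0)/\varrho(t_0)$, negative in $D$. Fix a small $\delta>0$ and a smooth odd function $\chi$ with $0\leq\chi'\leq1$, which is the identity on $[-\delta,\delta]$ and constant on $[2\delta,\infty)$. For $|s|<\delta$, put $\rho=r_0+\chi({\sf d})-s$. This is a smooth function with values in $(0,\pi)$. As $\varepsilon\to0$, the mean of $\Phi_a(\cos\rho,\varepsilon)$ tends to $\mu({\sf d}<s)$, which is larger than $v$ for $s>0$ and smaller for $s<0$. So there are $s=s_\varepsilon\to0$ for which $u_\varepsilon=\Phi_a(\cos\rho,\varepsilon)$ has mean exactly $v$.

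Since $\varrho|\nabla\rho|^2\leq1$, formula $(\ref{Wx})$ and the coarea formula on $\{|{\sf d}|<\delta\}$ give
$$
\varrho\,\cW(u_\varepsilon,t_0)\leq\gamma\int_Mh(\cos\rho)\sin^2\rho\,d\mu\ \longrightarrow\ \sin r_0\,\sqrt{\varrho}\,\mu^+_{t_0}(D).
$$
On the other hand, $\varrho\bar\cW=\gamma\int(1-x^2)h\,d\sigma_m\to\sin r_0\,\cI_m(v)$.

Finally, $\partial_xV=-\gamma xh$ and $\int_{-1}^1|x-a|h\,dx\to0$. Hence $V=C(\varepsilon)-\gamma a\Phi_a+o(1)$ uniformly for $x\in[-1,1]$. As the means agree, $\cH-\bar\cH\to0$. Since $T-t_0=\varrho(t_0)/(2(m-1))$, the lemma follows. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{Iso}}. We begin with (ii). Let $w$ solve $(\ref{heat})$, starting at a time $s$ from a first eigenfunction. Put $N=\int_Mw^2d\mu$, $E=\int_M|\nabla w|^2d\mu$ and $\lambda=E/N\geq\lambda_1$. Then $\dot N=-2E$. The Bochner formula and $(\ref{super})$ give
$$
\dot E\leq-\frac2m\int_M(Lw)^2d\mu\leq-\frac{2E^2}{mN}.
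$$
So $\frac d{dt}\lambda^{-1}\geq-2(m-1)/m$ as long as $N>0$. If $\lambda_1(s)<m/\varrho(s)$, it follows that $\lambda$ stays bounded and $N$ stays positive on $[s,T)$. This contradicts the hypothesis. Therefore $\lambda_1\geq m/\varrho$ on $[0,T)$. Lemmas \ref{late} and \ref{early} now give $\sqrt{\varrho(t_0)}\,\mu_{t_0}^+(D)\geq\cI_m(\mu(D))$ for all $t_0$ and $D$, which is (ii).

For (i), let $t_0<t_1$ with $R(t_1)<\infty$, and choose $T$ so that $\varrho(t_1)=R(t_1)^2$. We claim that $\cD(u,t_1)\geq0$ for every smooth $u$ with values in $(0,1)$ and mean $v$.

By $(\ref{Wx})$, $\cD(u,t_1)$ has the form $\int_M(|\nabla\Psi(u)|^2+\beta(u))\,d\mu$, with $\Psi$ smooth and increasing and $\beta$ smooth. Let $u^*$ be the increasing function on $\bar M$ with the same distribution as $u$. At time $t_1$, the perimeter of a domain in $M$ is at least that of the cap of equal measure in $\bar M$. Under this condition the P\'olya-Szeg\H{o} principle holds (see \cite{BM}; its proof uses only this comparison and the coarea formula). It says that $u^*$ is Lipschitz in $r=\arccos x$, and that $\Psi(u^*)$ has no larger Dirichlet integral than $\Psi(u)$. Thus $\cD(u,t_1)\geq\cD(u^*,t_1)$.

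The Fej\'er means of the even function $u^*(\cos r)$ are polynomials in $x$, and they converge uniformly and in $H^1(dr)$. Adjust them by constants so that they have mean $v$. Lemma \ref{late} on $\bar M$ then gives $\cD(u^*,t_1)\geq0$, which proves the claim.

Now solve $(\ref{heat})$ on $[t_0,t_1]$ starting from the functions $u_\varepsilon$ of Lemma \ref{early}. By monotonicity and the claim, $\cD(u_\varepsilon,t_0)\geq0$. Hence
$$
R(t_0)^2\leq\varrho(t_0)=R(t_1)^2+2(m-1)(t_1-t_0).
$$
On the shrinking round sphere, testing with caps gives $R(t)^2\geq\varrho(t)$, so equality holds. \hfill$\square$

\section{The obstruction in negative curvature}

Put $d=m-1$, and let $p(r,\tau)$ be the heat kernel of $\mathbb{H}^m$. The hyperbolic model is
$$
P=\frac{z^2-\gamma^2}\varrho,\qquad U=p\big({\rm arccosh}(z/\gamma),\,\tau+\sigma\big),
$$
where now $\varrho=1+2dt$, $\sigma=\int_0^t\varrho^{-1}$ and $\gamma=e^{(m-2)\sigma}$. Equations $(\ref{PU})$ are checked as in Section 3. We work at $t=0$, where $z=\cosh r$ and $P=z^2-1$.

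\begin{lemma}\label{asym} For each $\Lambda>0$, as $\tau\to\infty$, we have $\eta>0$ and $zk\to-m$ uniformly on the interval $|\log z-d\tau|\leq\Lambda$.
\end{lemma}
{\it Proof}. By Davies and Mandouvalos \cite{DM}, $p(r,\tau)$ is comparable, with constants depending only on $m$, to
$$
\tau^{-\frac m2}(1+r+\tau)^{\frac{m-3}2}(1+r)\,e^{-(r+d\tau)^2/4\tau}.
$$
Consider the functions $e^{d\xi}p(d\tau+\xi,\tau+s)/p(d\tau,\tau)$ of $(\xi,s)$. On each compact set they are eventually bounded by a constant depending only on $m$. By interior estimates, they subconverge smoothly to a bounded solution of $F_s=F_{\xi\xi}-dF_\xi$ on $\R^2$. By the Liouville theorem, this solution equals $1$. So $p_r/p\to-d$ and $p_{rr}/p\to d^2$ on the interval in question, and
$$
zk=\coth r\,\Big(\frac{p_{rr}}{p_r}-\coth r\Big)\to-m.\eqno\square
$$

\noindent{\bf Proof of Theorem \ref{Hyp}}. We work on the interval of Lemma \ref{asym}, with $\Lambda=\Lambda(m)$ to be chosen. Suppose that $w$ is sharp. Write $w=\frac12\theta\eta y+b$, where $\theta=2A\eta>0$ and $b$ are functions of $(z,t)$, and put $j=\theta'/\theta$.

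We use the symbol $\equiv$ for equality up to a divergence and terms $c_0(z)+c_1(z)y$, where $c_0,c_1$ do not depend on $(g,\mu)$. Any term $c(z)e$ is $\equiv0$, because ${\rm div}_\mu(c\nabla z)=c\,(e+\frac m2P')+c'(y+P)$. So $\partial_tb\equiv0$ by $(\ref{z})$. Moreover,
$$
\partial_t(\theta\eta y)\equiv\theta\,\square(\eta y)+\eta y\,(\partial_t+L)\theta,\qquad
(\partial_t+L)\theta=\theta'(2e+ky)+\theta''y+c(z).
$$
Together with $(\ref{id1})$, this gives
\begin{equation}\label{gen}
\partial_tw\equiv\theta\eta\Big[\frac12(k'+jk+j'+j^2)y^2+jey-Q\Big].
\end{equation}
In dimension one, with $\cR=0$, we have $Q=\frac14y'^2+\frac1d(e-\frac12y')^2$.

Take $g=dz^2/(P+\varepsilon Y)$ and $d\mu=e^{\varepsilon\psi}d\bar\mu$, with $Y$ and $\psi$ compactly supported. Then $y=\varepsilon Y$ and
$$
e=\varepsilon(Y'+qY+P\psi')+O(\varepsilon^2),\qquad q=\frac{(m-2)P'}{2P}.
$$
The divergence does not contribute to the integral that defines sharpness. To first order in $\varepsilon$, that integral is $\varepsilon\int(c_0\psi+c_1Y)\,d\bar\mu$, where $c_0+c_1y$ is the term omitted in $(\ref{gen})$. Hence $c_0=c_1=0$.

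Now choose $\psi$ so that $Y'+qY+P\psi'=\frac12Y'+\frac d2jY$. A compactly supported solution exists provided that $Y$ satisfies one linear condition. Put $\omega=\theta\eta P^{(m-2)/2}$, so that $\omega'/\omega=j+k+q$. The second order term must be non-positive. After integrating $j'+k'$ by parts, this reads
\begin{equation}\label{second}
\int\Big[\Big(\frac d4j^2-\frac12(j+k)(k+q)\Big)Y^2-\Big(\frac j2+k\Big)YY'-\frac14Y'^2\Big]\omega\,dz\leq0.
\end{equation}
Substitute $Y=(z/\omega)^{1/2}\chi(s)$ with $s=\log z$. Write $\hat\jmath=zj$, $\hat k=zk$, $\hat q=zq$ and $X=\hat\jmath+\hat k+\hat q-1$. Then $(\ref{second})$ becomes
\begin{equation}\label{third}
\int\Big[\Pi\chi^2+\Big(\frac X4-\frac{\hat\jmath}2-\hat k\Big)\chi\dot\chi-\frac14\dot\chi^2\Big]ds\leq0,
\end{equation}
where
$$
\Pi=\frac d4\hat\jmath^2-\frac12(\hat\jmath+\hat k)(\hat k+\hat q)+\frac X4(\hat\jmath+2\hat k)-\frac{X^2}{16}.
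$$
By Lemma \ref{asym}, $\hat k\to-m$ and $\hat q\to m-2$ as $\tau\to\infty$. At these limiting values,
$$
\Pi=\frac d4\big((\hat\jmath-1)^2+1\big)+\frac{3\hat\jmath^2+2\hat\jmath-1}{16}\geq\frac d4(\hat\jmath-1)^2+\frac d4-\frac1{12}.
$$
Therefore, for $\tau\geq\tau_*(m,\Lambda)$, we have $\Pi\geq c(1+\hat\jmath^2)$ with $c=c(m)>0$, whatever the function $\theta$ is. By the Cauchy-Schwarz inequality, the integrand in $(\ref{third})$ is at least $\frac c2\chi^2-C\dot\chi^2$, with $C=C(m)$.

Let $\chi$ range over the span of two disjointly supported translates of $\chi_0(s/\Lambda)$ inside our interval, where $\chi_0$ is a fixed bump function. Then $\int\dot\chi^2\leq C_0\Lambda^{-2}\int\chi^2$. If $\Lambda=\Lambda(m)$ is large, the left side of $(\ref{third})$ is positive definite on this plane. Some nonzero $\chi$ in the plane satisfies the linear condition on $Y$. This contradicts $(\ref{third})$ and proves the theorem. \hfill$\square$

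\end{document}
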